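\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
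\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Homogeneous HKT-Einstein metrics from the Chern-Ricci form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bedulli and Marcocci that a Joyce hypercomplex manifold carries exactly one invariant HKT-Einstein metric up to scale. All invariant Hermitian metrics have the same Chern-Ricci form, and its $J$-anti-invariant part is itself the fundamental form of the required metric. The argument uses neither structure constants nor the classification of invariant HKT metrics, and the isotropy group may be disconnected. We also give a separate short proof of that classification.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

On a flag manifold, the invariant K\"ahler-Einstein metric can be found without solving any equation. The Ricci form of an invariant K\"ahler metric does not depend on the metric and is positive, so one takes it as the K\"ahler form (\cite{Koszul}, \cite[Chapter~8]{Besse}). The purpose of this note is to show that the same method works in hypercomplex geometry, even though the Chern-Ricci form is degenerate there.

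In that setting the role of K\"ahler metrics is taken by the HKT metrics of Howe and Papadopoulos~\cite{HP}. Many compact examples live on the coset spaces constructed by Joyce~\cite{Joyce}, see~\cite{GP,OP,SSTV}. Such a \emph{Joyce hypercomplex manifold} is a quotient $G/L$ of a compact Lie group, and its tangent space is a sum of quaternionic subspaces, called layers:
\begin{equation}\label{E:decomp}
\fg=\fl\oplus\fm,\qquad \fm=\fm_1\oplus\dots\oplus\fm_m .
\end{equation}
Fusi and Gentili~\cite{FG} introduced an Einstein condition for HKT metrics and found invariant solutions when $L$ is trivial. Bedulli and Marcocci~\cite{BM} treated the general case. They first determined all invariant HKT metrics, in terms of a scalar product $h$ on $\fm$ built from the Killing form (see Section~\ref{S:HKT}).

\begin{theorem}[{\cite[Theorem 1.1]{BM}}]\label{T:HKT}
On a Joyce hypercomplex manifold $(G/L,I,J)$ there is a hyperhermitian scalar product $h$ on $\fm$, making the layers orthogonal, with the following property. Any $G$-invariant HKT metric is given on $\fm$ by
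\begin{equation}\label{E:metrics}
g=\sum_{j=1}^m g_j\,h|_{\fm_j\times\fm_j},\qquad g_1,\dots,g_m>0 .
\end{equation}
When $L$ is connected, every choice of positive $g_j$ yields an invariant HKT metric.
\end{theorem}

They then computed the Chern-Ricci form of these metrics on root vectors and compared the two sides of the Einstein equation entry by entry. This gave their main result, which we prove in the following more precise form.

\begin{theorem}[{cf.~\cite[Theorem 1.2]{BM}}]\label{T:HKT-E}
A Joyce hypercomplex manifold $(G/L,I,J)$, with $L$ not necessarily connected, has exactly one $G$-invariant HKT-Einstein metric up to scaling. Its fundamental form is
\[
\omega_I=\tfrac12(\rho-J\rho),
\]
where $\rho$ is the Chern-Ricci form of an arbitrary invariant $I$-Hermitian metric.
\end{theorem}

Without invariance, uniqueness fails already on Hopf surfaces~\cite{BS}. Further non-homogeneous examples are given in~\cite{GV,Marcocci}.

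Our proof of Theorem~\ref{T:HKT-E} does not use Theorem~\ref{T:HKT}. It starts from two known facts, both reproved below. The $J$-anti-invariant part of a closed $(1,1)$-form always satisfies the HKT equation (Lemma~\ref{L:average}). The form $\rho$ is independent of the invariant metric, and it is semipositive because the tangent bundle is a quotient of a trivial bundle (Lemma~\ref{L:Ricci}). What we add is the observation that the null space of $\rho$ lies in the Lie algebra of a maximal torus and contains no quaternionic line. Hence $\rho-J\rho$ is positive, which gives existence and uniqueness at once. The metric is defined globally from the start, so the connectedness of $L$, used for existence in~\cite{BM}, plays no role. A related comparison of volume forms appears in~\cite[Section~2]{GV}, where the Einstein equation is verified on locally conformally hyperk\"ahler manifolds.

Lemma~\ref{L:average} also shortens the proof of Theorem~\ref{T:HKT}. It replaces the verification of the HKT equation on triples of basis vectors, and a single identity then shows that there are no other solutions. The results of~\cite{BM} on the Bismut connection are not discussed here.

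Section~\ref{S:Prelim} fixes the notation and contains Lemma~\ref{L:average}. Theorem~\ref{T:HKT} is proved in Section~\ref{S:HKT} and Theorem~\ref{T:HKT-E} in Section~\ref{S:Einstein}. A reader interested only in the Einstein metric can skip Section~\ref{S:HKT}.

\section{Preliminaries}\label{S:Prelim}

\subsection{HKT structures}\label{SS:HKT}
Let $(M^{4n},I,J)$ be a hypercomplex manifold and put $K=IJ$. By~\cite{Obata}, there is a torsion-free connection $\nabla$ with $\nabla I=\nabla J=0$. Tensors are extended $\CC$-multilinearly, and types refer to $I$. Thus $J$ exchanges vectors of type $(1,0)$ and $(0,1)$. For a $2$-form $\sigma$ we write $J\sigma=\sigma(J\cdot,J\cdot)$.

By a \emph{hyperhermitian form} we mean a real symmetric $2$-tensor $g$, possibly degenerate or indefinite, which is invariant under $I$ and $J$. Set $\omega_P=g(P\cdot,\cdot)$ for $P=I,J,K$. The form $\Omega=\frac12(\omega_J+i\omega_K)$ has type $(2,0)$, and
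\begin{equation}\label{E:Omega}
\Omega(X,Y)=g(JX,Y)=-g(X,JY)\qquad\text{for $X,Y$ of type $(1,0)$.}
\end{equation}
A positive definite $g$ is \emph{HKT} if $\partial\Omega=0$. By~\cite{GP}, this is equivalent to the equality of the Bismut connections of $(g,I)$, $(g,J)$ and $(g,K)$.

The \emph{Chern-Ricci form} of an $I$-Hermitian metric $g$ is the closed real $(1,1)$-form
\begin{equation}\label{E:Ric}
\Ric_{\omega_I}=-i\partial\bar\partial\log\det\big(g(e_a,\bar e_b)\big),
\end{equation}
where $\{e_a\}$ is any local holomorphic frame of $T^{1,0}M$.

\begin{definition}[\cite{FG}]
An HKT metric is \emph{HKT-Einstein} if, for some real function $\lambda$,
\begin{equation}\label{E:Einstein}
\tfrac12(\Ric_{\omega_I}-J\Ric_{\omega_I})=\lambda\,\omega_I .
\end{equation}
\end{definition}

Given a real $(1,1)$-form $\sigma$, we average the symmetric tensor $\sigma(\cdot,I\cdot)$ over $J$:
\begin{equation}\label{E:gsigma}
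g_\sigma(X,Y)=\tfrac12\big(\sigma(X,IY)+\sigma(JX,IJY)\big).
\end{equation}
This is the hyperhermitian form with $\omega_I=\frac12(\sigma-J\sigma)$. The next lemma restates the construction of HKT metrics from local potentials (\cite[Section~4]{GP}, \cite{AV}). It was applied to K\"ahler forms in~\cite{Verbitsky}.

\begin{lemma}\label{L:average}
If $\sigma$ is a closed real $(1,1)$-form, then the form $\Omega$ of $g_\sigma$ satisfies $\partial\Omega=0$.
\end{lemma}

\begin{proof}
Let $X,Y,Z$ be of type $(1,0)$. By~\eqref{E:Omega} and~\eqref{E:gsigma},
\[
\Omega(Y,Z)=\tfrac i2\big(\sigma(Y,JZ)-\sigma(Z,JY)\big).
\]
Since $\nabla$ preserves types, $(\nabla_{JZ}\sigma)(X,Y)=0$. As $\nabla$ is torsion-free and $\nabla J=0$, summing over the cyclic permutations of $X,Y,Z$ gives
\begin{align*}
\dd\Omega(X,Y,Z)=\sum_{\mathrm{cyc}}(\nabla_X\Omega)(Y,Z)
&=\frac i2\sum_{\mathrm{cyc}}\big((\nabla_X\sigma)(Y,JZ)-(\nabla_Y\sigma)(X,JZ)\big)\\
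&=\frac i2\sum_{\mathrm{cyc}}\dd\sigma(X,Y,JZ)=0.\qedhere
\end{align*}
\end{proof}

\subsection{Homogeneous manifolds}\label{SS:homogeneous}
Let $M=G/L$, with $G$ a compact connected Lie group and $L$ a closed subgroup, and let $p=eL$. Fix an $\Ad(G)$-invariant scalar product $\langle\cdot,\cdot\rangle$ on $\fg$ which is minus the Killing form on $[\fg,\fg]$. For $X\in\fg$, let $X^*$ be the vector field on $M$ with flow $\exp(tX)$. The map $X\mapsto X^*_p$ identifies $\fm=\fl^\perp$ with $T_pM$, and invariant tensors on $M$ with $\Ad(L)$-invariant tensors on $\fm$. For an invariant $1$-form $\xi$ and an invariant $2$-form $\Omega$,
\begin{equation}\label{E:d}
\dd\xi(X,Y)=-\xi([X,Y]_\fm),\qquad
\dd\Omega(X,Y,Z)=-\sum_{\mathrm{cyc}}\Omega([X,Y]_\fm,Z).
\end{equation}

\subsection{Joyce hypercomplex structures}\label{SS:Joyce}
We describe the construction of~\cite{Joyce}, essentially in the notation of~\cite{BM}. Choose a maximal torus of $G$, with root system $R$, positive roots $R^+$ and root spaces $\fg_\gamma\subset\fg^\CC$. Starting from $\Theta_0=R$, let $\alpha_j$ be the highest root of an irreducible component of $\Theta_{j-1}$, and put
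\[
R_j^+=\{\gamma\in\Theta_{j-1}\cap R^+:(\gamma,\alpha_j)>0\},\qquad
\Theta_j=\{\gamma\in\Theta_{j-1}:(\gamma,\alpha_j)=0\}.
\]
The process stops when $\Theta_d=\varnothing$, and then $R^+=R_1^+\sqcup\dots\sqcup R_d^+$. Let $\fd_j\simeq\mathfrak{su}(2)$ be the subalgebra of $\fg$ attached to $\alpha_j$. Let $\ff_j$ be the intersection of $\fg$ with the sum of the spaces $\fg_{\pm\gamma}$, $\gamma\in R_j^+\setminus\{\alpha_j\}$. Let $\fb$ be the common kernel of $\alpha_1,\dots,\alpha_d$ in the Lie algebra of the torus. Then $\fg=\fb\oplus\bigoplus_j\fd_j\oplus\bigoplus_j\ff_j$ is an orthogonal decomposition, and
\begin{equation}\label{E:brackets}
[\fd_j,\fb]=0,\qquad [\fd_j,\fd_k]=0\ \text{ for }j\neq k,\qquad [\fd_j,\ff_k]\subset\ff_k\ \text{ for all }j,k.
\end{equation}
Take a basis $X_2^j,X_3^j,X_4^j$ of $\fd_j$ with $[X_2^j,X_3^j]=2X_4^j$ and cyclically, where $X_2^j$ lies in the Lie algebra of the torus and $\gamma(X_2^j)=2i(\gamma,\alpha_j)/|\alpha_j|^2$ for all $\gamma\in R$. This number equals $i$ for $\gamma\in R_j^+\setminus\{\alpha_j\}$.

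Suppose that $\fl=\fv\oplus\bigoplus_{j>m}(\fd_j\oplus\ff_j)$, where $1\le m\le d$ and $\fv\subset\fb$ has codimension $m$. Let $X_1^1,\dots,X_1^m$ be any basis of $\fb\cap\fm$. Then~\eqref{E:decomp} holds with
\[
\fm_j=\fa_j\oplus\ff_j,\qquad \fa_j=\RR X_1^j\oplus\fd_j .
\]

\begin{definition}\label{D:Joyce}
A \emph{Joyce hypercomplex manifold} is a space $G/L$ as above with a $G$-invariant hypercomplex structure such that, for $j=1,\dots,m$,
\[
IX_1^j=X_2^j,\quad JX_1^j=X_3^j,\quad KX_1^j=X_4^j,\qquad
I|_{\ff_j}=\ad(X_2^j),\quad J|_{\ff_j}=\ad(X_3^j).
\]
\end{definition}

This is the class considered in~\cite{BM}. For connected $L$ these formulas always define an invariant hypercomplex structure~\cite{Joyce}. By~\cite{DT}, every invariant hypercomplex structure on a coset space of a compact group has this form, except that $\fm$ may have a further quaternionic summand $\fu_0\subset\fb$. For that case see Remark~\ref{R:u0}.

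From now on $1\le j,k\le m$. Put $Z_j=X_1^j-iX_2^j$ and $E_j=X_3^j-iX_4^j\in\fg_{\alpha_j}$. By the definition of $I$,
\begin{equation}\label{E:m10}
\fm_j^{1,0}=\CC Z_j\oplus\bigoplus_{\gamma\in R_j^+}\fg_\gamma .
\end{equation}
Roots take imaginary values on $X_1^j$, so
\begin{equation}\label{E:weights}
\re\gamma(Z_j)=-\re\gamma(\bar Z_j)=\frac{2(\gamma,\alpha_j)}{|\alpha_j|^2}\quad
\begin{cases}
>0&\text{if }\gamma\in R_j^+,\\
=0&\text{if }\gamma\in R_k^+,\ k>j.
\end{cases}
\end{equation}
Finally, let $\ft$ be the span of all the $X_1^j,X_2^j$, which is the intersection of $\fm$ with the Lie algebra of the torus. Since $J\ft$ is spanned by the $X_3^j,X_4^j$, we have
\begin{equation}\label{E:transverse}
\ft\cap J\ft=0 .
\end{equation}

\section{Invariant HKT metrics}\label{S:HKT}

Let $(G/L,I,J)$ be a Joyce hypercomplex manifold. The scalar product $h$ of~\cite{BM} is defined as follows. The subspaces $\fa_1,\ff_1,\dots,\fa_m,\ff_m$ are mutually orthogonal, $h=\langle\cdot,\cdot\rangle$ on $\ff_j$, and $X_1^j,\dots,X_4^j$ are orthogonal with squared length $\langle X_4^j,X_4^j\rangle=4/|\alpha_j|^2$. On $\ff_j$ the complex structures $I$ and $J$ are skew-symmetric, hence isometries, so $h$ is hyperhermitian. Let $h_j$ denote $h|_{\fm_j\times\fm_j}$, extended by zero to $\fm$. We first show that $h_j$ comes from a closed form.

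\begin{lemma}\label{L:layers}
If $L$ is connected, there is an invariant exact real $(1,1)$-form $\sigma_j$ with $g_{\sigma_j}=h_j$.
\end{lemma}

\begin{proof}
Put $D=\ad(X_2^j)$. The roots occurring in $\fl^\CC$ are orthogonal to $\alpha_j$, so $D\fl=0$. Thus $-\langle X_2^j,\cdot\rangle$ is an invariant $1$-form. By~\eqref{E:d}, its differential is
\[
\sigma_j(X,Y)=\langle X_2^j,[X,Y]\rangle=\langle DX,Y\rangle .
\]
By~\eqref{E:m10}, the bracket of two elements of $\fm^{1,0}$ is a sum of root vectors, hence orthogonal to $X_2^j$. So the real form $\sigma_j$ has type $(1,1)$.

By~\eqref{E:brackets}, $D\fa_k\subset\fd_k$ and $D\ff_k\subset\ff_k$. Therefore the quaternionic subspaces $\fa_1,\ff_1,\dots,\fa_m,\ff_m$ are mutually orthogonal for $\sigma_j$, and hence for $g_{\sigma_j}$. It remains to evaluate
\[
g_{\sigma_j}(X,X)=\tfrac12\big(\langle DX,IX\rangle+\langle DJX,IJX\rangle\big)
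\]
on each of them. For $X=X_1^k$ we get $\frac12\langle DX_3^k,X_4^k\rangle=\delta_{jk}\langle X_4^j,X_4^j\rangle$, and this value determines a hyperhermitian form on the quaternionic line $\fa_k$. On $\ff_j$ we have $D=I$, and we get $\langle X,X\rangle$. On $\ff_k$ with $k\ne j$, the isometry $J=\ad(X_3^k)$ commutes with $D$ and anticommutes with $I$, so the two terms cancel.
\end{proof}

\begin{lemma}\label{L:rigidity}
Let $g$ be an invariant hyperhermitian form with $\partial\Omega=0$. If $g(X_1^j,X_1^j)=0$ for all $j$, then $g=0$.
\end{lemma}

\begin{proof}
Fix $j$, and put $\fw=\fm_j\oplus\dots\oplus\fm_m$ and $N=\{X\in\fm:g(X,\fw)=0\}$. As $j$ is arbitrary, it suffices to show that $\fm_j\subset N$. The subspace $N$ is quaternionic. By~\eqref{E:Omega}, a vector $X\in\fm^{1,0}$ lies in $N^\CC$ if and only if $\Omega(X,\fw^{1,0})=0$.

Let $X\in\fg_\gamma$ with $\gamma\in R_j^+$. Let $Y$ be either $Z_k$ or an element of $\fg_\beta$ with $\beta\in R_k^+$, where $k\ge j$. Such vectors $Y$ span $\fw^{1,0}$. If $\gamma+\beta$ is a root, it lies in $R_j^+$ by the definition of that set, so $[X,Y]\in\fm_j^{1,0}$ in all cases. By~\eqref{E:weights}, $[Z_j,Y]=\mu Y$ with $\re\mu\ge0$, and $\re\gamma(Z_j)>0$. By~\eqref{E:d}, the equation $\dd\Omega(Z_j,X,Y)=0$ reads
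\begin{equation}\label{E:key}
\big(\gamma(Z_j)+\mu\big)\,\Omega(X,Y)=\Omega(Z_j,[X,Y]),\qquad\text{where }\gamma(Z_j)+\mu\neq0 .
\end{equation}

Take first $X=E_j$. Since $\alpha_j$ is maximal in $\Theta_{j-1}$, we have $[E_j,Y]\in\CC E_j$. By hypothesis $g$ vanishes on $\fa_j\times\fa_j$, so the right-hand side of~\eqref{E:key} is zero. Thus $E_j\in N^\CC$, and therefore $\fa_j\subset N$. In particular $Z_j\in N^\CC$, so the right-hand side of~\eqref{E:key} vanishes for every $\gamma\in R_j^+$. Hence $\fg_\gamma\subset N^\CC$ for all these roots, and $\fm_j\subset N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:HKT}]
An invariant HKT metric lifts to the finite cover $G/L^\circ$, so we may assume throughout that $L$ is connected. By Lemmas~\ref{L:layers} and~\ref{L:average}, each sum $\sum_jg_jh_j$ is an invariant hyperhermitian form with $\partial\Omega=0$. It is therefore an HKT metric when all $g_j>0$. Conversely, given an invariant HKT metric $g$, put $g_j=g(X_1^j,X_1^j)/h(X_1^j,X_1^j)>0$. Lemma~\ref{L:rigidity}, applied to $g-\sum_jg_jh_j$, gives~\eqref{E:metrics}.
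\end{proof}

\begin{remark}
The idea of testing $\partial\Omega=0$ on triples containing $Z_j$ comes from~\cite[Section~3]{BM}. Subtracting the known solutions first is what lets us avoid structure constants.
\end{remark}

\section{Invariant HKT-Einstein metrics}\label{S:Einstein}

Let $I$ be any invariant complex structure on $M=G/L$, and put $\fq=\fl^\CC\oplus\fm^{0,1}$. Give $\fg^\CC$ the Hermitian product $\langle U,\bar W\rangle$, and let $\fq^\perp$ be the orthogonal complement of $\fq$ for this product. For $X\in\fm$ define
\[
\varphi_X\colon\fq\to\fq^\perp,\qquad \varphi_X(W)=[X,W]_{\fq^\perp}.
\]
We denote adjoints by $\dagger$ and put $\|\varphi\|^2=\tr(\varphi\varphi^\dagger)$.

The following lemma is classical in substance. The form $\rho$ is the canonical form of Koszul~\cite{Koszul}, the map $x\mapsto\ker A_x$ in the proof is the Tits fibration~\cite{Tits}, and the computation is the usual one for the curvature of a quotient bundle~\cite{Griffiths}.

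\begin{lemma}\label{L:Ricci}
All invariant Hermitian metrics on $(M,I)$ have the same Chern-Ricci form $\rho$. It is invariant, and $\rho(X,IX)=2\|\varphi_X\|^2$ for every $X\in\fm$.
\end{lemma}

\begin{proof}
The volume forms of two invariant metrics differ by a constant factor, so the first claim follows from~\eqref{E:Ric}. We may therefore compute $\rho$ with a convenient metric. The maps
\[
A_x\colon\fg^\CC\to T_x^{1,0}M,\qquad A_x(W)=(W^*_x)^{1,0},
\]
are surjective and depend holomorphically on $x$, because $G$ acts transitively by biholomorphisms. Moreover $\ker A_p=\fq$, and $A_{ax}\circ\Ad(a)=a_*\circ A_x$ for $a\in G$. Hence the quotient metric on $T^{1,0}M$ is invariant, and so is its Chern-Ricci form $\rho$.

Near $p$, the isomorphisms $A_x|_{\fq^\perp}$ trivialize $T^{1,0}M$ holomorphically. In this trivialization,
\[
A_x=(\id,\,B_x)\colon\fq^\perp\oplus\fq\to\fq^\perp,
\]
with $B$ holomorphic and $B_p=0$. The shortest preimage of a vector $v$ is $A^\dagger(AA^\dagger)^{-1}v$, so the quotient metric is represented by $(AA^\dagger)^{-1}=(\id+BB^\dagger)^{-1}$. Thus
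\[
\rho=i\partial\bar\partial\log\det(\id+BB^\dagger).
\]
Since $\log\det(\id+BB^\dagger)=\|B\|^2+O(\|B\|^4)$, at $p$ we get $\rho(X,IX)=2\|\dd B(X)\|^2$. Finally, for $W\in\fq$ we have $A_{\exp(tX)p}\big(\Ad(\exp tX)W\big)=0$. Differentiating at $t=0$ gives $\dd B(X)=-\varphi_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:HKT-E}]
Consider the invariant hyperhermitian form $g_\rho$ given by~\eqref{E:gsigma}. By Lemma~\ref{L:Ricci},
\begin{equation}\label{E:squares}
g_\rho(X,X)=\|\varphi_X\|^2+\|\varphi_{JX}\|^2,\qquad X\in\fm .
\end{equation}

We claim that $\varphi_X=0$ implies $X\in\ft$. Let $\gamma\in R_j^+$ with $j\le m$, and let $X_\gamma$ be the component of $X$ in $\fg_\gamma$. Since $\bar Z_j\in\fq$ and $\varphi_X=0$, we have $[\bar Z_j,X]\in\fq$. Elements of $\fq$ have no component in $\fg_\gamma$, so $\gamma(\bar Z_j)X_\gamma=0$, and $X_\gamma=0$ by~\eqref{E:weights}. As $X$ is real, also $X_{-\gamma}=0$. This proves the claim.

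Hence $g_\rho(X,X)=0$ forces $X\in\ft\cap J\ft$, which is zero by~\eqref{E:transverse}. So $g_\rho$ is a Riemannian metric. It is HKT by Lemma~\ref{L:average}, because $\rho$ is closed. Its Chern-Ricci form is $\rho$ because it is invariant, and its fundamental form is $\frac12(\rho-J\rho)$ by construction. Thus~\eqref{E:Einstein} holds with $\lambda=1$.

Any other invariant hyperhermitian metric $g$ also has Chern-Ricci form $\rho$. For $g$, equation~\eqref{E:Einstein} therefore says that $g_\rho=\lambda g$. Both metrics are invariant, so $\lambda$ is a positive constant.
\end{proof}

The last step does not use the HKT condition, so uniqueness holds among all invariant hyperhermitian solutions of~\eqref{E:Einstein}. We end with two remarks, which are not needed for the proofs above.

\begin{remark}\label{R:coefficients}
The coefficients of $g_\rho$ in~\eqref{E:metrics} are easily recovered. The proof of Lemma~\ref{L:Ricci} gives $\rho(X,Y)=i\tr(\varphi_X\varphi_Y^\dagger-\varphi_Y\varphi_X^\dagger)$. The off-diagonal blocks of the skew-Hermitian operator $\ad(X)$ are $\varphi_X$ and $-\varphi_X^\dagger$. Hence $\rho(X,Y)$ is $-i$ times the trace of the $\fq^\perp$-block of $\ad[X,Y]$, which is Koszul's formula. In particular $\rho(X_1^j,X_2^j)=0$. Since $\ad(X_2^j)$ preserves both summands of $\fg^\CC=\fq\oplus\fm^{1,0}$, we also get
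\[
\rho(X_3^j,X_4^j)=-2i\tr_{\fm^{1,0}}\ad(X_2^j)=-2i\big(2i+\tfrac i2\dim_\RR\ff_j\big)=\dim_\RR\fm_j .
\]
Here a layer with $k\neq j$ contributes nothing, because $\gamma\mapsto\alpha_k-\gamma$ permutes $R_k^+\setminus\{\alpha_k\}$ and $\alpha_k(X_2^j)=0$. Thus $g_\rho(X_1^j,X_1^j)=2\dim_\HH\fm_j$, that is,
\[
g_j=\tfrac12|\alpha_j|^2\dim_\HH\fm_j ,
\]
in agreement with~\cite[Remark~4.2]{BM}.
\end{remark}

\begin{remark}\label{R:u0}
Formula~\eqref{E:squares} holds for every invariant hypercomplex structure on $G/L$, and it explains why the summand $\fu_0$ mentioned after Definition~\ref{D:Joyce} must be excluded. Suppose that $m\geq1$ and $\fu_0\neq0$. The maximal torus normalizes $\fq$, so $g_\rho$ vanishes on the quaternionic subspace $\fu_0\subset\fb$. On the other hand $\varphi_{X_3^1}(\bar Z_1)\neq0$, so $g_\rho\ne0$. Then $g_\rho$ is not a multiple of any metric, and no invariant HKT-Einstein metric exists.
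\end{remark}

\begin{thebibliography}{99}

\bibitem{AV} S.~Alesker and M.~Verbitsky, \emph{Plurisubharmonic functions on hypercomplex manifolds and HKT-geometry}, J. Geom. Anal. \textbf{16} (2006), 375--399.

\bibitem{BM} L.~Bedulli and L.~Marcocci, \emph{On homogeneous HKT manifolds and the Einstein condition}, arXiv:2604.22404.

\bibitem{Besse} A.~L.~Besse, \emph{Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{BS} B.~Brienza and J.~Streets, \emph{Hermitian curvature flow and HKT geometry}, arXiv:2608.14358.

\bibitem{DT} G.~Dimitrov and V.~Tsanov, \emph{Homogeneous hypercomplex structures II -- Coset spaces of compact Lie groups}, arXiv:1204.5222.

\bibitem{FG} E.~Fusi and G.~Gentili, \emph{Special metrics in hypercomplex geometry}, arXiv:2401.13056.

\bibitem{GV} G.~Gentili and L.~Vezzoni, \emph{HKT geometry on locally conformally hyperk\"ahler manifolds}, arXiv:2610.07897.

\bibitem{GP} G.~Grantcharov and Y.~S.~Poon, \emph{Geometry of hyper-K\"ahler connections with torsion}, Comm. Math. Phys. \textbf{213} (2000), 19--37.

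\bibitem{Griffiths} P.~A.~Griffiths, \emph{Hermitian differential geometry, Chern classes, and positive vector bundles}, in: Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 185--251.

\bibitem{HP} P.~S.~Howe and G.~Papadopoulos, \emph{Twistor spaces for hyper-K\"ahler manifolds with torsion}, Phys. Lett. B \textbf{379} (1996), 80--86.

\bibitem{Joyce} D.~Joyce, \emph{Compact hypercomplex and quaternionic manifolds}, J. Differential Geom. \textbf{35} (1992), 743--761.

\bibitem{Koszul} J.-L.~Koszul, \emph{Sur la forme hermitienne canonique des espaces homog\`enes complexes}, Canad. J. Math. \textbf{7} (1955), 562--576.

\bibitem{Marcocci} L.~Marcocci, \emph{HKT-Einstein metrics on circle bundles}, arXiv:2611.15697.

\bibitem{Obata} M.~Obata, \emph{Affine connections on manifolds with almost complex, quaternion or Hermitian structure}, Japan. J. Math. \textbf{26} (1956), 43--77.

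\bibitem{OP} A.~Opfermann and G.~Papadopoulos, \emph{Homogeneous HKT and QKT manifolds}, arXiv:math-ph/9807026.

\bibitem{SSTV} Ph.~Spindel, A.~Sevrin, W.~Troost and A.~Van Proeyen, \emph{Extended supersymmetric $\sigma$-models on group manifolds. I. The complex structures}, Nuclear Phys. B \textbf{308} (1988), 662--698.

\bibitem{Tits} J.~Tits, \emph{Espaces homog\`enes complexes compacts}, Comment. Math. Helv. \textbf{37} (1962), 111--120.

\bibitem{Verbitsky} M.~Verbitsky, \emph{Hypercomplex structures on K\"ahler manifolds}, Geom. Funct. Anal. \textbf{15} (2005), 1275--1283.

\end{thebibliography}

\end{document}
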